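\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the Ekeland--S\'er\'e local surjection theorem}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\textbf{Abstract.} We give an elementary proof of the theorem of Ekeland and S\'er\'e on continuous right-inverses of maps between Banach spaces. It consists in iterating one continuous map, uses no variational principle and no differential equation, and makes the Lipschitz assumption unnecessary.
\vspace{0.5cm}

\section{Introduction}

In \cite{ES}, Ekeland and S\'er\'e showed that an equation $f(x)=y$ between Banach spaces can be solved continuously in $y$, on a ball of explicit radius, when the G\^ateaux derivative of $f$ has a bounded approximate right-inverse. This was the tool they needed to obtain continuous solutions of problems with loss of derivatives. The purpose of this note is to give a simpler proof of their theorem.
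\medskip

Throughout, $X$ and $Y$ are Banach spaces, $\mathcal L(Y,X)$ is the space of bounded linear operators from $Y$ to $X$, and $B=\{x\in X:\Vert x\Vert<R\}$ with $R>0$. All norms are written $\Vert\cdot\Vert$. The starting point of \cite{ES} was the following result, which we quote for comparison only.

\begin{theorem}\label{pointwise}{\rm\bf\cite{E2}}
Suppose that $f:B\to Y$ is continuous and G\^ateaux-differentiable, that $f(0)=0$, and that each $Df(x)$ has a right-inverse $L(x)\in\mathcal L(Y,X)$, with $\sup_B\Vert L(x)\Vert<m$. If $\Vert y\Vert<R/m$, the equation $f(x)=y$ has a solution with $\Vert x\Vert\leq m\Vert y\Vert$.
\end{theorem}

Nothing is said here about the dependence of $x$ on $y$. The next statement, which is the one we prove, settles this point. It is Theorem 2 of \cite{ES}, except that $(i)$ asks for continuity where the original asks for Lipschitz continuity.

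\begin{theorem}\label{main}
Let $f:B\to Y$ vanish at $0$, and let $L:B\to\mathcal L(Y,X)$, $a<1$ and $m<\infty$ be such that:\medskip

\noindent
$(i)$ $f$ is continuous and G\^ateaux-differentiable.\medskip

\noindent
$(ii)$ Each pair $(x,w)\in B\times Y$ has a radius $\alpha(x,w)>0$ for which
\[
\Vert x'-x\Vert<\alpha(x,w)\ \Longrightarrow\ x'\in B\ \hbox{ and }\ \Vert Df(x')L(x)w-w\Vert\leq a\Vert w\Vert\,.
\]

\noindent
$(iii)$ $\sup_{x\in B}\Vert L(x)\Vert<m$.\medskip

\noindent
Put $B'=\{y\in Y:\Vert y\Vert<(1-a)R/m\}$. Then some continuous map $g:B'\to B$ satisfies
\[
f(g(y))=y\quad\hbox{ and }\quad\Vert g(y)\Vert\leq\frac{m}{1-a}\,\Vert y\Vert\qquad\hbox{for all }y\in B'.
\]
Suppose moreover that:\medskip

\noindent
$(iv)$ $f$ is Fr\'echet differentiable, every $Df(x)$ has a left-inverse, and
\[
\Vert f(x_2)-f(x_1)-Df(x_1)(x_2-x_1)\Vert\leq\varepsilon(\Vert x_2-x_1\Vert)\,\Vert x_2-x_1\Vert
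\]
for all distinct $x_1,x_2\in B$, where $\varepsilon:(0,\infty)\to(0,\infty)$ is non-decreasing and tends to $0$ at $0$.\medskip

\noindent
Then $f$ has no other continuous right-inverse on $B'$ that vanishes at $0$.
\end{theorem}

The change in $(i)$ does enlarge the class of admissible maps.\medskip

{\bf Example A.} Define $f:\mathbb R^2\to\mathbb R$ by $f(s,t)=s+t^2\sin(t^{-2})$ and $f(s,0)=s$. With $L(x)w=(w,0)$, assumptions $(i)$--$(iii)$ hold for $a=0$ and any $m>1$. Yet $f$ is not Lipschitz in any neighbourhood of the origin.
\medskip

Several related results are known. Ivanov and Zlateva \cite{IZ} adapted the variational method of Ekeland and S\'er\'e to $C^1$ maps with invertible derivatives, and Hamamdjiev and Zlateva \cite{HZ} recently extended their argument to continuously G\^ateaux-differentiable maps. Both arguments construct a right-inverse over a compact set only, so they do not give Theorem \ref{main}. Continuous right-inverses were also obtained by Arutyunov and Zhukovskiy \cite{AZ} for continuously differentiable maps, by Arutyunov, Izmailov and Zhukovskiy \cite{AIZ} for locally Lipschitz maps, and by Ivanov, Jaramillo, Lajara and Zlateva \cite{IJLZ} for maps with a suitable pseudo-Jacobian. We cite these last three papers for their announced results and have not compared their proofs with ours.
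\medskip

Most of our ingredients are old. Gluing directions of descent by a partition of unity is the pseudo-gradient idea of Palais \cite{Palais}, which \cite{ES} also uses. Following local deformations one after another is familiar from the critical point theory of continuous functionals \cite{CDM}. Inequality \eqref{caristi} below is that of Caristi \cite{Caristi}. It is classical that the iterates of a continuous map satisfying it converge, and conditions of this type are an established tool for implicit functions, notably in the work of Arutyunov and Zhukovskiy. The uniqueness proof is a condensed form of the one in \cite{ES}. The point for which we know no earlier source is the observation in Step 2: a convex combination of steps of descent is again a step of descent, as one sees by taking the steps in order of increasing length. This observation replaces the flow of \cite{ES}.
\medskip

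Section \ref{proof} contains the whole proof of Theorem \ref{main}. Section \ref{general}, which is not needed for it, records a more general statement given by the same argument.

\section{Proof of Theorem \ref{main}}\label{proof}

The proof in \cite{ES} applies Ekeland's variational principle \cite{E1} in a weighted space of continuous maps from $B'$ to $X$. This calls for a deformation that lowers the error uniformly in $y$. It is obtained by integrating a truncated pseudo-gradient field, and is controlled by Gronwall's inequality and the chain rule for Hadamard derivatives. We shall not need any uniformity in $y$. We construct a continuous map $T$ that lowers the error by at least the distance it moves the point, and we iterate it.

Besides the mean value inequality on a segment, we use only the existence of partitions of unity \cite{Stone}: for any open cover $(U_p)$ of a metric space, there is a locally finite family of continuous functions $\lambda_p\geq0$, with sum $1$, such that $\lambda_p=0$ outside $U_p$.
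\medskip

The case $Y=\{0\}$ is trivial, and otherwise $a\geq0$. Set
\[
c:=\frac{m}{1-a}\,,\qquad\rho(x,y):=c\,\Vert y-f(x)\Vert\,,\qquad\Omega:=\{(x,y)\in B\times Y:\ \rho(x,y)>0\}\,.
\]
The function $\rho$ is continuous on $B\times Y$, so $\Omega$ is open.
\medskip

{\bf Step 1: descent near a point.} Fix $p=(x_0,y_0)\in\Omega$, and let $w:=y_0-f(x_0)$ and $v:=L(x_0)w$. Since $w\neq0$, $(iii)$ gives $\Vert v\Vert<m\Vert w\Vert$. For $z$ near $x_0$ and small $s\in(0,1]$, $(ii)$ shows that the segment $[z,z+sv]$ lies in $B$ and that $\Vert Df(\cdot)v-w\Vert\leq a\Vert w\Vert$ along it. By the mean value inequality,
\[
\Vert f(z+sv)-f(z)-sw\Vert\leq sa\Vert w\Vert\,.
\]
Writing $u:=y-f(z)$ and $u-sw=(1-s)u+s(u-w)$, we deduce that
\[
\Vert y-f(z+sv)\Vert\leq\Vert u-sw\Vert+sa\Vert w\Vert\leq\Vert u\Vert-s\big(\Vert u\Vert-\Vert u-w\Vert-a\Vert w\Vert\big)\,.
\]
As $(z,y)\to p$ we have $u\to w$, so the expression in parentheses tends to $(1-a)\Vert w\Vert$, which exceeds $\Vert v\Vert/c$. Hence there is $r>0$ such that, for $\Vert z-x_0\Vert<2r$, $\Vert y-y_0\Vert<2r$ and $0<s\leq r$,
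\begin{equation}\label{descent}
z,\,z+sv\in B\quad\hbox{ and }\quad\Vert sv\Vert<\rho(z,y)-\rho(z+sv,y)\,.
\end{equation}
Let $U_p:=\{(x,y)\in\Omega:\Vert x-x_0\Vert<r,\ \Vert y-y_0\Vert<r\}$, and let $v_p:=s_0v$, with $s_0\in(0,r]$ so small that $\Vert v_p\Vert\leq r$. Then \eqref{descent} gives, for $(x,y)\in U_p$ and $0<t\leq1$,
\begin{equation}\label{local}
\Vert z-x\Vert\leq\Vert v_p\Vert\ \Longrightarrow\ z+tv_p\in B\ \hbox{ and }\ \Vert tv_p\Vert<\rho(z,y)-\rho(z+tv_p,y)\,.
\end{equation}

\medskip
{\bf Step 2: gluing.} Take a partition of unity $(\lambda_p)$ for the cover $(U_p)_{p\in\Omega}$ of $\Omega$, and define
\[
T(x,y):=x+\sum_p\lambda_p(x,y)\,v_p\ \hbox{ on }\Omega\,,\qquad T(x,y):=x\ \hbox{ on }(B\times Y)\setminus\Omega\,.
\]
We claim that $T$ takes its values in $B$ and that
\begin{equation}\label{caristi}
\Vert T(x,y)-x\Vert\leq\rho(x,y)-\rho(T(x,y),y)\,,\quad\hbox{with strict inequality on }\Omega\,.
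\end{equation}
Outside $\Omega$ this is obvious. For $(x,y)\in\Omega$, list the nonzero weights $\lambda_p(x,y)$ as $t_1,\dots,t_k$ and the corresponding vectors $v_p$ as $v_1,\dots,v_k$, in such a way that
\[
\Vert v_1\Vert\leq\dots\leq\Vert v_k\Vert\,.
\]
Put $z_0:=x$ and $z_j:=z_{j-1}+t_jv_j$, so that $z_k=T(x,y)$. Because of the ordering,
\[
\Vert z_{j-1}-x\Vert\leq(t_1+\dots+t_{j-1})\Vert v_j\Vert\leq\Vert v_j\Vert\,.
\]
So \eqref{local} applies to every step: $z_j\in B$ and $\Vert z_j-z_{j-1}\Vert<\rho(z_{j-1},y)-\rho(z_j,y)$. Adding these inequalities proves the claim.

The map $T$ is continuous on $\Omega$, where the sum is locally finite. It is also continuous at the zeros of $\rho$, since $\Vert T(x,y)-x\Vert\leq\rho(x,y)$ on $B\times Y$.
\medskip

{\bf Step 3: iteration.} For $y\in B'$, define
\[
g_0(y):=0\,,\qquad g_{n+1}(y):=T(g_n(y),y)\,,\qquad\rho_n(y):=\rho(g_n(y),y)\,.
\]
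All these maps are continuous. By \eqref{caristi},
\[
\Vert g_k(y)-g_n(y)\Vert\leq\rho_n(y)-\rho_k(y)\qquad\hbox{for }k\geq n\,.
\]
The nonnegative numbers $\rho_n(y)$ are therefore non-increasing and converge. So $(g_n(y))_n$ is a Cauchy sequence, and its limit $g(y)$ satisfies
\begin{equation}\label{error}
\Vert g(y)-g_n(y)\Vert\leq\rho_n(y)\,.
\end{equation}
For $n=0$ this reads $\Vert g(y)\Vert\leq c\Vert y\Vert<R$, which is the required bound and shows that $g(y)\in B$. By continuity of $T$ we get $T(g(y),y)=g(y)$. The strict inequality in \eqref{caristi} then forces $(g(y),y)\notin\Omega$. In other words $f(g(y))=y$, and consequently $\rho_n(y)\to0$. Finally, \eqref{error} and the continuity of $g_n$ and $\rho_n$ give, for every $n$,
\[
\limsup_{y'\to y}\Vert g(y')-g(y)\Vert\leq2\rho_n(y)\,.
\]
Letting $n\to\infty$, we see that $g$ is continuous. Existence is proved.
\medskip

{\bf Step 4: uniqueness.} Assume $(iv)$. Let $x\in B$ and $A:=Df(x)$. By $(ii)$ with $x'=x$, we have $\Vert AL(x)-I_Y\Vert\leq a$. The Neumann series shows that $L(x)(AL(x))^{-1}$ is a right-inverse of $A$ of norm at most $c$. As $A$ also has a left-inverse, this operator is the inverse of $A$, so $\Vert h\Vert\leq c\Vert Ah\Vert$ for all $h\in X$.

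Choose $\delta>0$ with $c\,\varepsilon(\delta)<1$. If $f(x_1)=f(x_2)$ and $0<\Vert x_2-x_1\Vert\leq\delta$, then $(iv)$ gives
\[
\Vert x_2-x_1\Vert\leq c\,\Vert Df(x_1)(x_2-x_1)\Vert\leq c\,\varepsilon(\delta)\Vert x_2-x_1\Vert\,,
\]
which is impossible. So, if $\tilde g:B'\to B$ is a continuous right-inverse of $f$ with $\tilde g(0)=0$, the continuous function $\Vert\tilde g-g\Vert$ vanishes at $0$ and takes no value in $(0,\delta]$. Since $B'$ is connected, $\tilde g=g$. The proof of Theorem \ref{main} is complete. $\square$

\section{A selection theorem without derivatives}\label{general}

In the existence proof, the derivative of $f$ served only to establish \eqref{descent}. We have therefore also obtained the following result.

\begin{theorem}\label{selection}
Let $(P,d)$ be a metric space and let $\rho:B\times P\to[0,\infty)$ be continuous. Suppose that for each $(x_0,y_0)$ with $\rho(x_0,y_0)>0$ there are $v\in X$ and $r>0$ such that \eqref{descent} holds for $\Vert z-x_0\Vert<2r$, $d(y,y_0)<2r$ and $0<s\leq r$. Then there is a continuous map $g$ from $\{y\in P:\rho(0,y)<R\}$ to $B$ with
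\[
\rho(g(y),y)=0\quad\hbox{ and }\quad\Vert g(y)\Vert\leq\rho(0,y)\,.
\]
\end{theorem}

To prove it, read Section \ref{proof} from \eqref{descent} to the end of Step 3, with $P$ in place of $Y$, $d(y,y_0)$ in place of $\Vert y-y_0\Vert$, $\rho(0,y)$ in place of $c\Vert y\Vert$, and $\rho(g(y),y)=0$ in place of $f(g(y))=y$. $\square$

\begin{remark}
The linearity of $L(x)$ played no role in Step 1. For the existence part of Theorem \ref{main}, one may thus replace $(ii)$ and $(iii)$ by the following condition: for each $x\in B$ and $w\in Y\setminus\{0\}$, there is $v\in X$ such that $\Vert v\Vert<m\Vert w\Vert$ and $\Vert Df(x')v-w\Vert\leq a\Vert w\Vert$ for all $x'$ near $x$. By the open mapping theorem, every bounded linear surjection satisfies this with $a=0$ and some $m$. One thus recovers the Bartle--Graves theorem \cite{BG}, which also follows from the selection theorem of \cite{IJLZ}.
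\end{remark}

\begin{thebibliography}{99}

\bibitem{AIZ} A. V. Arutyunov, A. F. Izmailov and S. E. Zhukovskiy, Continuous selections of solutions for locally Lipschitzian equations, \textit{J. Optim. Theory Appl.} 185 (2020), 679--699.

\bibitem{AZ} A. V. Arutyunov and S. E. Zhukovskiy, Global and semilocal theorems on implicit and inverse functions in Banach spaces, \textit{Sb. Math.} 213 (2022), 1--41.

\bibitem{BG} R. G. Bartle and L. M. Graves, Mappings between function spaces, \textit{Trans. Amer. Math. Soc.} 72 (1952), 400--413.

\bibitem{Caristi} J. Caristi, Fixed point theorems for mappings satisfying inwardness conditions, \textit{Trans. Amer. Math. Soc.} 215 (1976), 241--251.

\bibitem{CDM} J.-N. Corvellec, M. Degiovanni and M. Marzocchi, Deformation properties for continuous functionals and critical point theory, \textit{Topol. Methods Nonlinear Anal.} 1 (1993), 151--171.

\bibitem{E1} I. Ekeland, On the variational principle, \textit{J. Math. Anal. Appl.} 47 (1974), 324--353.

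\bibitem{E2} I. Ekeland, An inverse function theorem in Fr\'echet spaces, \textit{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 28 (2011), 91--105.

\bibitem{ES} I. Ekeland and \'E. S\'er\'e, A local surjection theorem with continuous inverse in Banach spaces, \textit{Rend. Lincei Mat. Appl.} 35 (2024), 1--15; arXiv:2309.16906.

\bibitem{HZ} M. Hamamdjiev and N. Zlateva, Hadamard inverse mapping theorem for certain continuously G\^ateaux differentiable mappings, arXiv:2611.22939 (2026).

\bibitem{IJLZ} M. Ivanov, J. A. Jaramillo, S. Lajara and N. Zlateva, Continuous selections and invertibility of nonsmooth maps between Banach spaces, \textit{J. Optim. Theory Appl.} 206 (2025), art. 41.

\bibitem{IZ} M. Ivanov and N. Zlateva, Hadamard inverse function theorem proved by variational analysis, \textit{Serdica Math. J.} 49 (2023), 97--106; arXiv:2202.09327.

\bibitem{Palais} R. S. Palais, Lusternik--Schnirelman theory on Banach manifolds, \textit{Topology} 5 (1966), 115--132.

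\bibitem{Stone} A. H. Stone, Paracompactness and product spaces, \textit{Bull. Amer. Math. Soc.} 54 (1948), 977--982.

\end{thebibliography}

\end{document}
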